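\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{A necessary and sufficient condition for sharp asymptotics in the subcritical long-range random-cluster and Potts models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the random-cluster model on $\Z^d$ with $q\geq1$, positive summable translation-invariant couplings $J$, and any fixed $\beta\in(0,\beta_c)$. We show that the two-point function is asymptotic to $\frac1q\beta\chi(\beta)^2J(x)$ if and only if $J*J(x)/J(x)\to2\sum_yJ(y)$. No monotonicity or regularity of $J$ is assumed. The main tool is an inequality of Simon--Lieb type that holds for all $q\geq1$. For exponentially decaying couplings, we also prove the conjecture $\beta_{\rm sat}=\hat\beta_{\rm sat}$ of Aoun, Ott and Velenik.
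\end{abstract}

\section{Introduction}

\subsection{Definitions and main result}

The random-cluster model of Fortuin and Kasteleyn \cite{FK} expresses the spin correlations of the Potts model as connection probabilities; see \cite{Gri} for a general account. If the couplings decay slowly, the cheapest way to join two distant points in the subcritical phase should be to open a single long edge, and the two-point function should then be proportional to the coupling. In this article we determine exactly when this proportionality holds.

Let $|\cdot|$ be the Euclidean norm and $\Lambda_r:=\{x\in\Z^d:|x|\leq r\}$, where $d\geq1$. For functions on $\Z^d$, we write
\[
\|f\|:=\sum_x|f(x)|,\qquad f*g(x):=\sum_yf(y)g(x-y),\qquad f_{\leq R}:=f\one_{\Lambda_R},\qquad f_{>R}:=f-f_{\leq R}.
\]
Limits in $x$, and the notation $o_x(1)$, refer to $|x|\to\infty$. The coupling constants are $J_{x,y}=J(y-x)$, and our only standing assumption is
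\begin{equation}\label{eq:standing}
J(0)=0,\qquad J(x)=J(-x)>0\ \text{ for }x\neq0,\qquad\|J\|<\infty.
\end{equation}

Let $q\geq1$ and $\beta>0$, and let $\Lambda\subset\Z^d$ be finite. Every pair $e$ of distinct points of $\Lambda$ is an edge, which is either open ($\omega_e=1$) or closed ($\omega_e=0$). The free random-cluster measure is
\[
\mu_{\Lambda,\beta}(\omega):=\frac{q^{k(\omega)}}{Z}\prod_e\big(e^{\beta J_e}-1\big)^{\omega_e},
\]
where $k(\omega)$ counts the connected components of the graph of open edges and $Z$ is a normalization. As $\Lambda\uparrow\Z^d$, these measures converge to a translation-invariant measure $\mu_\beta$. We write $x\lr y$ if an open path joins $x$ to $y$, and $x\overset{S}{\lr}y$ if there is such a path with all its vertices in $S$. The connected component of $0$, seen as a graph, is denoted by $\cC$, and $|\cC|$ is its number of vertices. Set
\[
G_\beta(x):=\mu_\beta(0\lr x),\qquad\chi(\beta):=\|G_\beta\|,\qquad\beta_c:=\inf\{\beta:\mu_\beta(|\cC|=\infty)>0\}\in(0,\infty].
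\]

A function $f\geq0$ that is positive outside the origin will be called
\begin{itemize}[noitemsep]
\item \emph{heavy-tailed} if $\sum_xe^{\delta|x|}f(x)=\infty$ for every $\delta>0$;
\item \emph{long-tailed} if $f(x+y)=f(x)(1+o_x(1))$ for every fixed $y$;
\item \emph{subexponential} if $\|f\|<\infty$ and $f*f(x)=2\|f\|f(x)(1+o_x(1))$.
\end{itemize}
These terms come from the theory of sums of independent random variables \cite{CNW,AFK}. There, long-tailedness is part of the definition of a subexponential density. We do not assume it: for $J$, it will be a consequence.

\begin{remark}\label{rem:middle}
For $|x|>2R$ we have $f*f(x)=2f_{\leq R}*f(x)+f_{>R}*f_{>R}(x)$. Hence a summable long-tailed function $f$ is subexponential if and only if
\begin{equation}\label{eq:middle}
\lim_{R\to\infty}\limsup_x\frac{f_{>R}*f_{>R}(x)}{f(x)}=0.
\end{equation}
\end{remark}

\begin{remark}\label{rem:examples}
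Remark~\ref{rem:middle} gives two large families of subexponential couplings.
\begin{itemize}[noitemsep]
\item Long-tailed $J$ such that $\min\{J(y),J(x-y)\}\leq CJ(x)$ for $x\neq0$. Examples are $|x|^{-d}\log^{-2}(1+|x|)$ and $(\sum_i|x_i|^{a_i})^{-1}$ with $a_i>0$ and $\sum_i1/a_i<1$.
\item $J(x)=e^{-\phi(|x|)}$, where $\phi$ is concave and increasing, $\phi(r)=o(r)$, and $e^{\phi(2|y|)-2\phi(|y|)}$ is summable. Indeed, the last quantity bounds $J(y)J(x-y)/J(x)$ when $|y|\leq|x-y|$. One can take $\phi(r)$ equal to $r^\eta$ with $0<\eta<1$, to $r/\log r$, or to $r/\log\log r$, for large $r$.
\end{itemize}
\end{remark}

\begin{remark}\label{rem:counter}
Monotonicity and long-tailedness are not enough, by a classical construction \cite{Pit}. Let $J=e^{-\phi(|\cdot|)}$, where $\phi(0)=0$ and $\phi$ is continuous with slope $1/k$ on $[r_k,r_{k+1}]$, for integers $0=r_1<r_2<\cdots$. At $x=r_{k+1}e_1$, we have $J*J(x)/J(x)\geq(r_{k+1}-2r_k)e^{-\phi(r_k)}$ for $k\geq2$. If $(r_k)$ grows fast enough, $J$ is therefore summable and long-tailed but not subexponential.
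\end{remark}

We can now state our main result.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:standing}, and fix $q\geq1$ and $0<\beta<\beta_c$. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $J$ is subexponential.
\item $\displaystyle G_\beta(x)=\frac{\beta\chi(\beta)^2}{q}J(x)(1+o_x(1))$.
\item $J$ is heavy-tailed and $G_\beta(x)/J(x)$ has a limit in $[0,\infty]$.
\end{enumerate}
Moreover, every heavy-tailed $J$ satisfies
\begin{equation}\label{eq:sandwich}
\liminf_x\frac{G_\beta(x)}{J(x)}\leq\frac{\beta\chi(\beta)^2}{q}\leq\limsup_x\frac{G_\beta(x)}{J(x)},
\end{equation}
and the second inequality holds for every $J$.
\end{theorem}

Since (i) involves neither $q$ nor $\beta$, formula (ii) holds either for all $q\geq1$ and all subcritical $\beta>0$, or for none of them.

Formula (ii) goes back to unpublished work of Newman and Spohn \cite{NS} on the Ising model, which we cite following \cite{Aoun,AOV}. Weaker forms were obtained in \cite{BCS} for Bernoulli percolation and in \cite{SZ} for one-dimensional $O(N)$ models. Aoun \cite{Aoun} proved (ii) for all $q\geq1$ under three additional hypotheses: approximate radial monotonicity, regularity at scale $|x|$, and a technical condition which requires $\sum_xJ(x)^\alpha<\infty$ for some $\alpha<1$ and excludes stretched exponentials. Aoun, Ott and Velenik \cite[Theorem 3.7]{AOV} then treated stretched exponentials of a norm, and noted that their method extends to other sufficiently regular couplings. All these results give sufficient conditions. To our knowledge, the implications (i)$\Rightarrow$(ii) and (ii)$\Rightarrow$(i) and the bounds \eqref{eq:sandwich} were not known in this generality.

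As explained in \cite{Aoun}, the difficulty for $q\notin\{1,2\}$ is the lack of the Simon--Lieb inequality \cite{Sim,Lieb}. Our starting point is a substitute for it (Lemma~\ref{lem:upper}). We cut the cluster along its long edges only. This costs a factor $e^{\eps|\cC|}$ with $\eps$ arbitrarily small, which is harmless because $|\cC|$ has an exponential tail \cite{Hut}. The resulting inequality has the exact constant $\beta/q$, and it can be reversed up to a small error (Lemma~\ref{lem:lower}). The two inequalities together allow us to recover the regularity of $J$ from (ii).

\subsection{Applications to the ferromagnetic Potts model}

For an integer $q\geq2$, the free Potts measure in $\Lambda$ gives $\sigma\in\{1,\dots,q\}^\Lambda$ a probability proportional to $\exp(-\beta\sum_{\{x,y\}\subset\Lambda}J_{x,y}\one_{\sigma_x\neq\sigma_y})$. Let $\mathbb P_\beta$ be its infinite-volume limit, and set $\tau_\beta(x):=\mathbb P_\beta(\sigma_0=\sigma_x)-\frac1q$. The Edwards--Sokal coupling \cite{Gri} gives $\tau_\beta=\frac{q-1}{q}G_\beta$, so Theorem~\ref{thm:main} has the following consequence.

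\begin{theorem}
Assume \eqref{eq:standing}, and fix an integer $q\geq2$ and $0<\beta<\beta_c$. Then
\[
\tau_\beta(x)=\frac{\beta\|\tau_\beta\|^2}{q-1}J(x)(1+o_x(1))
\]
if and only if $J$ is subexponential.
\end{theorem}

\subsection{Applications to exponentially decaying couplings}

Suppose now that
\begin{equation}\label{eq:expJ}
J(x)=\psi(x)e^{-\rho(x)}\quad(x\neq0),\qquad\rho\text{ a norm on }\R^d,\quad\psi>0,\quad\log\psi(x)=o(|x|).
\end{equation}
Then (ii) fails, but a single long edge may still dominate at high temperature \cite{AIOV}. For $s\in\R^d$, let $[s]\in\Z^d$ be its coordinatewise integer part, and define
\begin{equation}\label{eq:nu}
\nu_\beta(s):=-\lim_{n\to\infty}\tfrac1n\log G_\beta([ns]).
\end{equation}
Since $G_\beta\geq cJ$, we have $\nu_\beta\leq\rho$. Fix a unit vector $s$. A vector $t\in\R^d$ is \emph{dual} to $s$ if $t\cdot s=\rho(s)$ and $t\cdot x\leq\rho(x)$ for all $x$. With $\sup\emptyset=0$, set
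\begin{align*}
\beta_{\rm sat}(s)&:=\sup\{\beta\in(0,\beta_c):\nu_\beta(s)=\rho(s)\},\\
\hat\beta_{\rm sat}(s)&:=\sup\Big\{\beta>0:\sum_xe^{t\cdot x}G_\beta(x)<\infty\text{ for some $t$ dual to }s\Big\}.
\end{align*}
We call $\psi:\Z^d\to(0,\infty)$ \emph{admissible} if it is long-tailed and, in addition, either it is subexponential or there is $C$ such that
\begin{equation}\label{eq:doubling}
\psi(y)\leq C\psi(x)\qquad\text{whenever }|y|\geq|x|/2.
\end{equation}

\begin{theorem}\label{thm:sat}
Assume \eqref{eq:standing} and \eqref{eq:expJ}. For every $q\geq1$ and every unit vector $s$,
\[
\beta_{\rm sat}(s)=\hat\beta_{\rm sat}(s).
\]
If moreover $\psi$ is admissible and $0<\beta<\beta_{\rm sat}(s)$, then, with $x_n:=[ns]$ and $n\to\infty$,
\begin{equation}\label{eq:satasymp}
\frac{G_\beta(x_n)}{J(x_n)}=\frac\beta q\sum_y(G_\beta*G_\beta)(y)\,e^{\rho(x_n)-\rho(x_n-y)}+o(1),
\end{equation}
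and the right-hand side is bounded. If $\rho$ is differentiable at $s$ with gradient $t$, it converges to $\frac\beta q\big(\sum_ye^{t\cdot y}G_\beta(y)\big)^2$.
\end{theorem}

The first assertion is \cite[Conjecture 3.6]{AOV}. It was proved there for $\psi\propto\rho^{-\alpha}$ with $\alpha>2d$ and for stretched exponentials. Asymptotics of the form \eqref{eq:satasymp} were obtained in \cite[Theorem 3.4]{AOV} for powers and stretched exponentials, when $\beta<\hat\beta_{\rm sat}(s)$. We do not treat the point $\beta=\beta_{\rm sat}(s)$, and none of our results covers $\beta\geq\beta_c$ or $q<1$.

\subsection{Background}

We recall the facts used in the proofs. The first two can be found in \cite{Gri}.

\medbreak\noindent
\textbf{Finite energy and Markov property.} Given all the other edges, an edge $e$ is closed with probability at least $e^{-\beta J_e}$. Given that all the edges between $S$ and $\Lambda\setminus S$ are closed, the configurations in $S$ and in $\Lambda\setminus S$ are independent, with laws $\mu_{S,\beta}$ and $\mu_{\Lambda\setminus S,\beta}$.

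\medbreak\noindent
\textbf{Monotonicity.} The measures $\mu_{\Lambda,\beta}$ and $\mu_\beta$ satisfy the FKG inequality and are stochastically increasing in $\Lambda$ and $\beta$.

\medbreak\noindent
\textbf{Inverse correlation length.} The FKG inequality gives $G_\beta(x+y)\geq G_\beta(x)G_\beta(y)>0$. By subadditivity, for any $J$ satisfying \eqref{eq:standing}, the limit \eqref{eq:nu} exists and defines a seminorm on $\R^d$, and $G_\beta\leq e^{-\nu_\beta}$. By convexity, for every $s$ there is $t\in\R^d$ such that
\begin{equation}\label{eq:support}
t\cdot s=\nu_\beta(s),\qquad t\cdot x\leq\nu_\beta(x)\quad(x\in\R^d),\qquad G_\beta(x)\leq e^{-t\cdot x}\quad(x\in\Z^d).
\end{equation}

\medbreak\noindent
\textbf{Infinite-volume limit.} Uniformly in $\Lambda$, a given vertex has an open edge longer than $R$ with probability at most $\beta\|J_{>R}\|$. It follows that $\mu_{\Lambda,\beta}(\cC=\Gamma)\to\mu_\beta(\cC=\Gamma)$ for every finite graph $\Gamma$. For $\beta<\beta_c$ these limits sum to $1$, so the law of $\cC$ converges in total variation.

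\medbreak\noindent
\textbf{Size of the cluster.} Hutchcroft \cite[Theorem 1.5]{Hut} proved that $|\cC|$ has an exponential tail for $\beta<\beta_c$. In particular, $\chi(\beta)<\infty$. The next lemma is a variant of his argument that appears in \cite{AOV}. We include the proof for completeness.

\begin{lemma}\label{lem:sprinkle}
For $0<\beta<\beta'<\beta_c$, there exist $\theta>0$ and $C<\infty$ such that for all $x$,
\[
\mu_\beta\big[e^{\theta|\cC|}\one_{0\lr x}\big]\leq CG_{\beta'}(x).
\]
\end{lemma}

\begin{proof}
We work with $\mu=\mu_{\Lambda,b}$ for $b\in[\beta,\beta']$. The two-function OSSS inequality (\cite{DRT}, \cite[Theorem 2.2]{Hut}) states the following. If $f,g$ take values in $\{0,1\}$, $f$ is increasing, and $g$ is computed by a decision tree that reveals $e$ with probability $\delta_e$, then $\Cov(f,g)\leq\sum_e\delta_e\Cov(f,\omega_e)$.

Let $n\geq2\chi(\beta')$ and let $f$ be the indicator of $\{0\lr x,|\cC|\geq n\}$, so that $\mu[f]\leq1/2$. For $Y\subset\Lambda$, the function $g=f\one_{\cC\cap Y\neq\emptyset}$ is computed by exploring the clusters of the points of $Y$. This reveals $\{u,v\}$ only if $u$ or $v$ is connected to $Y$. Also, $\Cov(f,g)=\mu[g](1-\mu[f])\geq\mu[g]/2$. Now put each vertex in $Y$ independently with probability $1/n$. The average of $\mu[g]$ is at least $\mu[f]/2$, and that of $\delta_e$ is at most $2\chi(\beta')/n$. Therefore
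\[
\frac{n}{8\chi(\beta')}\mu[f]\leq\sum_e\Cov(f,\omega_e)\leq\sum_e\frac{bJ_e}{1-e^{-bJ_e}}\Cov(f,\omega_e)=b\frac{d}{db}\mu_{\Lambda,b}[f].
\]
Integrating in $b$ and letting $\Lambda\uparrow\Z^d$ gives $\mu_\beta[f]\leq(\beta/\beta')^{n/(8\chi(\beta'))}G_{\beta'}(x)$. The claim follows by summing over $n$, since the clusters with fewer than $2\chi(\beta')$ vertices contribute at most $CG_\beta(x)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Fix $q\geq1$ and $0<\beta<\beta_c$. We drop $\beta$ from the notation and set
\[
\kappa:=\beta/q,\qquad\bar J:=J+\one_{\{0\}},\qquad M(x):=\mu\big[e^{\theta|\cC|}\one_{0\lr x}\big].
\]
Here $\theta>0$ is any number for which $\|M\|<\infty$; every small enough $\theta$ will do. Unless indicated, the constants $c,C\in(0,\infty)$ depend neither on $x$ nor on the cutoff $R$ introduced below.

\subsection{Upper bound}

Call an edge \emph{short} if its length is at most $R$, and \emph{long} otherwise. Let $\eps_R:=\beta\|J_{>R}\|$. We always take $R\geq1$ large enough that $\eps_R\leq\theta/2$. Let $A_R$ be the event that all the vertices of $\cC$ are connected to each other by short open edges, and define
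\[
\gamma_R(x):=\mu(0\lr x,A_R),\qquad g_R(x):=\mu\big[e^{\eps_R|\cC|}\one_{\{0\lr x\}\cap A_R}\big].
\]
By convexity, $e^{\eps_Rn}-1\leq(\eps_R/\theta)e^{\theta n}$. Moreover, $|x|\leq R|\cC|$ on $\{0\lr x\}\cap A_R$. Hence
\begin{equation}\label{eq:gR}
0\leq g_R-\gamma_R\leq\frac{\eps_R}{\theta}M,\qquad g_R(x)\leq e^{-\theta|x|/(2R)}M(x).
\end{equation}
Since $\cC$ is finite, $\gamma_R\uparrow G$ as $R\to\infty$. Thus $g_R\to G$ pointwise, and this convergence is dominated by $M$. The following is our substitute for the Simon--Lieb inequality.

\begin{lemma}\label{lem:upper}
We have
\begin{equation}\label{eq:upper}
G\leq g_R+\kappa\,g_R*J_{>R}*G.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Lambda$ be a finite set containing $0$ and $x$. Let $\cS$ be the set of vertices connected to $0$ by short open edges. For $0\in S\subset\Lambda$, let $\partial S$ be the set of long edges between $S$ and $\Lambda\setminus S$, and let $B_S$ be the event that $\cS=S$ and that all the edges of $\partial S$ are closed. Equivalently, $B_S$ says that $A_R$ occurs and that $\cC$ has vertex set $S$. The event $\{\cS=S\}$ depends only on short edges, and $\sum_{e\in\partial S}\beta J_e\leq\eps_R|S|$. Finite energy therefore gives
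\begin{equation}\label{eq:up1}
\mu_\Lambda(\cS=S)\leq e^{\eps_R|S|}\mu_\Lambda(B_S).
\end{equation}

Suppose that $0\lr x$, $\cS=S$ and $x\notin S$. Considering the last exit from $S$ of an open path from $0$ to $x$, we find $\{u,v\}\in\partial S$, with $u\in S$, such that the event
\[
E:=\{\cS=S\}\cap\{\omega_{u,v}=1\}\cap\{v\overset{\Lambda\setminus S}{\longleftrightarrow}x\}
\]
occurs. This event does not depend on the other edges of $\partial S$, so
\begin{align}
\mu_\Lambda(E)&\leq e^{\eps_R|S|-\beta J_{u,v}}\,\mu_\Lambda\big(E,\ \text{the other edges of $\partial S$ are closed}\big)\notag\\
&=e^{\eps_R|S|}\,\frac{1-e^{-\beta J_{u,v}}}{q}\,\mu_\Lambda\big(B_S,\ v\overset{\Lambda\setminus S}{\longleftrightarrow}x\big)\notag\\
&\leq\kappa J_{u,v}\,e^{\eps_R|S|}\mu_\Lambda(B_S)\,G(x-v).\label{eq:up2}
\end{align}
The first line is finite energy. For the second, note that $\{u,v\}$ is then the only open edge leaving $S$, so that closing it creates exactly one new component. The third line uses the Markov property and monotonicity in the volume.

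Let $g_{R,\Lambda}(u):=\sum_{S\ni0,u}e^{\eps_R|S|}\mu_\Lambda(B_S)$, which is the analogue of $g_R$ for $\mu_\Lambda$. Summing \eqref{eq:up1} over $S\ni x$, and \eqref{eq:up2} over $S$, $u$ and $v$, we get
\[
\mu_\Lambda(0\lr x)\leq g_{R,\Lambda}(x)+\kappa\,g_{R,\Lambda}*J_{>R}*G(x).
\]
As $\Lambda\uparrow\Z^d$, the law of $\cC$ converges in total variation, and $\mu_\Lambda[e^{\theta|\cC|}]\leq M(0)$. Since $\eps_R\leq\theta/2$, this implies $\|g_{R,\Lambda}-g_R\|\to0$, and \eqref{eq:upper} follows.
\end{proof}

Iterating \eqref{eq:upper} gives a bound of the right order. We allow an exponential tilt in view of Theorem~\ref{thm:sat}; Theorem~\ref{thm:main} only requires $t=0$ and $\psi=\bar J$. Given $t\in\R^d$ and $\psi:\Z^d\to(0,\infty)$, write
\[
\tilde f(x):=e^{t\cdot x}f(x),\qquad N(f):=\|f\|+\sup_x\frac{|f(x)|}{\psi(x)}.
\]
Note that tilting commutes with convolution.

\begin{lemma}\label{lem:apriori}
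Assume that $\|\tilde M\|<\infty$ and that
\begin{enumerate}[label=\textup{\textbf{W\arabic*}},noitemsep]
\item\label{W1} $N(f*g)\leq CN(f)N(g)$ for all $f,g$;
\item\label{W2} $\inf_xe^{\delta|x|}\psi(x)>0$ for every $\delta>0$;
\item\label{W3} for every $\eta>0$, we have $\sup_k\eta^{-k}N\big((\tilde J_{>R})^{*k}\big)<\infty$ for all large enough $R$.
\end{enumerate}
Then $N(\tilde G)<\infty$.
\end{lemma}

\begin{proof}
Take $\eta=1/(2\kappa\|\tilde M\|)$. Fix $R$ as in \ref{W3}, and large enough that $\kappa\|M\|\|J_{>R}\|<1$. After $n$ iterations of \eqref{eq:upper}, the remainder is at most $(\kappa\|M\|\|J_{>R}\|)^n$, which tends to $0$. Hence
\[
\tilde G\leq\sum_{k\geq0}\kappa^k\,\tilde g_R^{*(k+1)}*(\tilde J_{>R})^{*k}.
\]
By \eqref{eq:gR} and the triangle inequality, $\tilde g_R^{*(k+1)}(x)\leq e^{-\theta|x|/(2R)}\|\tilde M\|^{k+1}$. By \ref{W2}, this gives $N(\tilde g_R^{*(k+1)})\leq C_R\|\tilde M\|^{k+1}$. Applying \ref{W1} once to each term, we obtain $N(\tilde G)\leq C_R'\sum_k2^{-k}$.
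\end{proof}

\subsection{Lower bound}

We need two lower bounds. In the first one, the main term comes from the one-edge construction of \cite{NS,Aoun}. The second one reverses \eqref{eq:upper}; see \cite{PS} and the references there for reversed Simon--Lieb inequalities in Bernoulli percolation. For $r\geq0$, let
\[
b_r(x):=\mu(0\lr x,\ \cC\subset\Lambda_r).
\]
This function is symmetric and supported in $\Lambda_r$, and $b_r\uparrow G$ as $r\to\infty$.

\begin{lemma}\label{lem:lower}
Let $c_0:=\kappa^2e^{-3\beta\|J\|}$. For $r\geq0$ and $|x|>2r$,
\begin{equation}\label{eq:lower1}
G(x)\geq\kappa\,b_r*b_r*J(x)+c_0\,J_{>r}*J_{>r}(x).
\end{equation}
Moreover,
\begin{equation}\label{eq:lower2}
G\geq\kappa\,\gamma_R*J_{>R}*G-\frac{\eps_R}{q\theta^2}\,M*M.
\end{equation}
\end{lemma}

Taking $r=0$ in \eqref{eq:lower1}, and recalling that $G(0)=1$, we get in particular
\begin{equation}\label{eq:trivial}
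G\geq c\,\bar J*\bar J\geq c\,\bar J.
\end{equation}

\begin{proof}
For a finite connected graph $\Gamma$ with vertex set $S\subset\Z^d$, let $w(\Gamma)$ be the probability that $\Gamma$ is a connected component of $\omega$. Let $\pi(S)$ be the probability that all the vertices of $S$ are isolated. Closing the edges of $\Gamma$ in finite volume and passing to the limit, we find
\[
w(\Gamma)=q^{1-|S|}\,\pi(S)\prod_{e\in\Gamma}(e^{\beta J_e}-1).
\]
The FKG inequality gives $\pi(S_1\cup S_2)\geq\pi(S_1)\pi(S_2)$. Thus, if $\Gamma$ is obtained by joining two vertex-disjoint connected graphs $\Gamma_1$ and $\Gamma_2$ by an edge $\{u,v\}$, then
\begin{equation}\label{eq:glue}
w(\Gamma)\geq\kappa J_{u,v}\,w(\Gamma_1)w(\Gamma_2).
\end{equation}

Now $G(x)$ is the sum of $w(\Gamma)$ over the graphs containing $0$ and $x$. Consider those obtained as above from a graph $\Gamma_1\subset\Lambda_r$ containing $0$ and a graph $\Gamma_2\subset x+\Lambda_r$ containing $x$. By \eqref{eq:glue}, they contribute at least $\kappa\,b_r*b_r*J(x)$. The paths $(0,y,x)$ with $|y|>r$ and $|x-y|>r$ are not among these graphs. Each of them contributes at least $c_0J(y)J(x-y)$, by \eqref{eq:glue} and the bound $\pi(\{0\})\geq e^{-\beta\|J\|}$. This proves \eqref{eq:lower1}.

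For \eqref{eq:lower2}, write
\[
\kappa\,\gamma_R*J_{>R}*G(x)=\sum_{(\Gamma_1,u,v,\Gamma_2)}\kappa J_{u,v}\,w(\Gamma_1)w(\Gamma_2).
\]
Here $\Gamma_1$ contains $0$ and $u$ and is connected by its short edges, $\{u,v\}$ is long, and $\Gamma_2$ contains $v$ and $x$. If $\Gamma_1$ and $\Gamma_2$ are disjoint, the joined graph $\Gamma$ determines the quadruple, because the vertices of $\Gamma_1$ are those reached from $0$ by short edges of $\Gamma$. By \eqref{eq:glue}, these terms add up to at most $G(x)$.

In the remaining terms, $\Gamma_1$ and $\Gamma_2$ share a vertex $z$. We have $\kappa J_{u,v}\leq\eps_R/q$, and there are at most $|\Gamma_1||\Gamma_2|\leq\theta^{-2}e^{\theta|\Gamma_1|}e^{\theta|\Gamma_2|}$ choices for $(u,v)$. These terms therefore add up to at most $\frac{\eps_R}{q\theta^2}\sum_zM(z)M(x-z)$.
\end{proof}

\subsection{Sufficiency}

We begin with a criterion for long-tailedness, which will also be used for the necessity. Its proof is a maximum principle in the spirit of the Choquet--Deny theorem \cite{CD}.

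\begin{lemma}\label{lem:rigid}
Assume that $\bar J*\bar J\leq C\bar J$. Let $P$ be a symmetric function with $\|P\|=1$ and $cJ\leq P\leq C\bar J$. Let $0\leq P_R\leq P$ be such that, as $R\to\infty$, $P_R\to P$ pointwise and
\[
\xi_R:=\limsup_x\Big|\frac{P_R*J_{>R}(x)}{J(x)}-1\Big|\longrightarrow0.
\]
Then $J$ is long-tailed.
\end{lemma}

\begin{proof}
We have $\bar J(x+y)\bar J(y)\leq C\bar J(x)$ for all $x,y$. So for fixed $y$, the ratio $\bar J(x+y)/\bar J(x)$ is bounded away from $0$ and $\infty$. Fix $z\neq0$ and set
\[
\lambda:=\limsup_x\frac{J(x+z)}{J(x)}\in(0,\infty).
\]
As $z$ can be replaced by $-z$, it suffices to show that $\lambda=1$. By a diagonal argument, there is a sequence $|x_n|\to\infty$ such that $h(y):=\lim_nJ(x_n+y)/J(x_n)\in(0,\infty)$ exists for all $y$, and $h(z)=\lambda$. Note that $h(y+z)\leq\lambda h(y)$ for all $y$, with equality at $y=0$. Fatou's lemma gives $P_R*h\leq(1+\xi_R)h$, and then
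\begin{equation}\label{eq:superharm}
P*h\leq h.
\end{equation}
In particular, $J*h$ is finite everywhere.

We claim that $h(y+z)=\lambda h(y)$ for all $y$. Let $D_R(x):=\lambda J_{>R}(x)-J_{>R}(x+z)$. By the definition of $\xi_R$ and since $h(z)=\lambda$,
\begin{equation}\label{eq:D1}
\limsup_n\frac{P_R*D_R(x_n)}{J(x_n)}\leq2\lambda\xi_R.
\end{equation}
By the definition of $\lambda$, there are numbers $\eta_R\to0$ such that the negative part of $D_R$ satisfies
\[
D_R^-(x)\leq\eta_RJ(x)+\one_{|x|\leq R}\,J_{>R}(x+z).
\]
The last term has finite support. Using $P_R\leq C\bar J$ and $\bar J*\bar J\leq C\bar J$, we get
\begin{equation}\label{eq:D2}
\limsup_n\frac{P_R*D_R^-(x_n)}{J(x_n)}\leq C\eta_R+C\sum_{|x|\leq R}J_{>R}(x+z)h(-x)\leq C\eta_R+C\,J_{>R}*h(z).
\end{equation}
For the positive part, we keep a single term: $P_R*D_R^+(x_n)\geq P_R(-y)D_R(x_n+y)$. Together with \eqref{eq:D1} and \eqref{eq:D2}, this gives
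\[
P_R(-y)\big(\lambda h(y)-h(y+z)\big)\leq2\lambda\xi_R+C\eta_R+C\,J_{>R}*h(z).
\]
The right-hand side tends to $0$ as $R\to\infty$, because $J*h(z)<\infty$. Since $P(-y)>0$ for $y\neq0$, the claim follows.

Finally, divide \eqref{eq:superharm} by $h$, sum over $\Lambda_m$, and use the symmetry of $P$:
\begin{align*}
|\Lambda_m|&\geq\frac12\sum_{x,y\in\Lambda_m}P(x-y)\Big(\frac{h(y)}{h(x)}+\frac{h(x)}{h(y)}\Big)\\
&\geq\sum_{x,y\in\Lambda_m}P(x-y)+P(z)\big(\lambda+\lambda^{-1}-2\big)\,|\Lambda_m\cap(\Lambda_m-z)|.
\end{align*}
The second line uses the claim when $x-y=\pm z$, and $a+a^{-1}\geq2$ otherwise. Dividing by $|\Lambda_m|$ and letting $m\to\infty$, we find $\lambda+\lambda^{-1}\leq2$, that is, $\lambda=1$.
\end{proof}

The next statement identifies the constant in the asymptotics.

\begin{proposition}\label{prop:asymp}
Let $\psi$ be admissible and let $t\in\R^d$ be such that $\tilde J\leq\psi$ and $\|\tilde M\|<\infty$. Let $|x_n|\to\infty$, and assume that $a(y):=\lim_n\tilde J(x_n-y)/\psi(x_n)$ exists for every $y$. Then
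\[
\lim_n\frac{\tilde G(x_n)}{\psi(x_n)}=\kappa\sum_y(\tilde G*\tilde G)(y)\,a(y).
\]
\end{proposition}

\begin{proof}
We first check the hypotheses of Lemma~\ref{lem:apriori}. Since $\psi$ is long-tailed, $0\leq a\leq1$. Also, for every $\delta>0$, the ratio of the values of $\psi$ at two nearest neighbours exceeds $e^{\delta/d}$ for only finitely many pairs. Following a shortest lattice path, we get
\begin{equation}\label{eq:potter}
\psi(x-y)\leq C_\delta\,e^{\delta|y|}\psi(x)\qquad(x,y\in\Z^d).
\end{equation}
Taking $y=x$ gives \ref{W2}. Next, we claim that \ref{W1} holds and that
\begin{equation}\label{eq:tails}
\lim_{R\to\infty}N(f_{>R}*g_{>R})=0\qquad\text{whenever }N(f),N(g)<\infty.
\end{equation}
Under \eqref{eq:doubling}, both follow from the bound $|f*g|\leq C(N(f)\|g\|+N(g)\|f\|)\psi$, which holds because $\max\{|y|,|x-y|\}\geq|x|/2$. If $\psi$ is subexponential, \ref{W1} follows from $\psi*\psi\leq C\psi$. Moreover, $\psi_{>R}*\psi_{>R}$ decreases pointwise to $0$, so the upper limit in \eqref{eq:middle} can be replaced by a supremum over $x$. This gives \eqref{eq:tails}.

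By \eqref{eq:trivial}, $\|\tilde J\|\leq C\|\tilde M\|$, so $N(\tilde J)<\infty$. Then \ref{W3} follows from \ref{W1} and from \eqref{eq:tails} with $f=g=\tilde J$. Lemma~\ref{lem:apriori} now gives $N(\tilde G)<\infty$, and hence
\[
\zeta_R:=N(\tilde J_{>R}*\tilde G_{>R})\longrightarrow0\qquad\text{as }R\to\infty.
\]

Writing $G=G_{\leq R}+G_{>R}$ on the right-hand side of \eqref{eq:upper}, we obtain
\[
\tilde G\leq\tilde g_R+\kappa\,(\tilde g_R*\tilde G_{\leq R})*\tilde J+\kappa\zeta_R\,\tilde g_R*\psi.
\]
For fixed $R$, the functions $\tilde g_R$ and $\tilde g_R*\tilde G_{\leq R}$ decay exponentially by \eqref{eq:gR}. By \eqref{eq:potter} and dominated convergence,
\[
\limsup_n\frac{\tilde G(x_n)}{\psi(x_n)}\leq\kappa\sum_y(\tilde g_R*\tilde G_{\leq R})(y)\,a(y)+\kappa\zeta_R\|\tilde M\|.
\]
Letting $R\to\infty$ proves the upper bound, since $\|\tilde g_R-\tilde G\|\to0$. In the other direction, \eqref{eq:lower1} gives
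\[
\liminf_n\frac{\tilde G(x_n)}{\psi(x_n)}\geq\kappa\sum_y(\tilde b_r*\tilde b_r)(y)\,a(y),
\]
and we conclude by letting $r\to\infty$.
\end{proof}

\begin{proof}[Proof of \textup{(i)$\Rightarrow$(ii)}]
Let $J$ be subexponential. Then so is $\bar J$, and in particular $\bar J*\bar J\leq C\bar J$. For $|x|>2R$, we have $J*J(x)=(J+J_{\leq R})*J_{>R}(x)$. Lemma~\ref{lem:rigid} thus applies with $P=J/\|J\|$ and $P_R=(J+J_{\leq R})/(2\|J\|)$, and shows that $J$ is long-tailed. So $\bar J$ is admissible, and (ii) is Proposition~\ref{prop:asymp} with $t=0$, $\psi=\bar J$ and $a\equiv1$.
\end{proof}

\subsection{Upper and lower limits}

The two lemmas below prove \eqref{eq:sandwich}, and hence (iii)$\Rightarrow$(ii). The equality case of the first one shows that (ii) forces $J$ to be heavy-tailed, which gives (ii)$\Rightarrow$(iii).

\begin{lemma}\label{lem:limsup}
We have $\limsup_xG(x)/J(x)\geq\kappa\chi^2$. If equality holds, then $\inf_xe^{\delta|x|}\bar J(x)>0$ for every $\delta>0$.
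\end{lemma}

\begin{proof}
Call $A$ the upper limit. We may assume that $A<\infty$, so that $c\bar J\leq G\leq C\bar J$. Fix a unit vector $s$, and let $t$ be as in \eqref{eq:support}. Fix also $A'>A$ and $r\geq1$, and set $p:=\kappa\,b_r*b_r/A'$. By \eqref{eq:lower1}, we have $J\geq p*J$ outside a finite set.

Let $x=[ns]$ and $k=\lfloor n/(8r)\rfloor$, with $n$ large. The function $p^{*k}$ is supported in $\Lambda_{n/4}$. For $y\in\Lambda_{n/4}$, we can iterate $J\geq p*J$ exactly $k$ times starting from $x+y$, since all the points involved are within distance $n/2$ of $x$. This gives $J(x+y)\geq p^{*k}(y)J(x)$. By \eqref{eq:support},
\[
e^{t\cdot y}p^{*k}(y)\leq Ce^{t\cdot y}\,\frac{G(x+y)}{G(x)}\leq C\,\frac{e^{-t\cdot x}}{G(x)}=e^{o(n)}.
\]
Summing over $y$ yields $\|\tilde p\|^k\leq e^{o(n)}$, and hence $\|\tilde p\|\leq1$. We let $r\to\infty$ and $A'\downarrow A$, and use the symmetry of $G$, to get
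\[
A\geq\kappa\Big(\sum_yG(y)\cosh(t\cdot y)\Big)^2\geq\kappa\chi^2.
\]
If $A=\kappa\chi^2$, then $t=0$ and so $\nu(s)=0$, for every $s$. Since $C\bar J(x)\geq G(x)\geq\prod_iG(x_ie_i)$, the second claim follows.
\end{proof}

The next proof adapts a method of Rudin \cite{Rud} and of Foss and Korshunov \cite{FoK}, who test convolution tails against slowly growing weights.

\begin{lemma}\label{lem:liminf}
If $J$ is heavy-tailed, then $\liminf_xG(x)/J(x)\leq\kappa\chi^2$.
\end{lemma}

\begin{proof}
Let $A>0$ be such that $G\geq AJ$ outside a finite set, and fix $0<\eta<1/(\kappa\chi)$. Since $J$ is heavy-tailed, for every $\delta>0$ we can choose $L_\delta\in[1,\infty)$ such that
\[
W_\delta(x):=\min\{e^{\delta|x|},L_\delta\}\qquad\text{satisfies}\qquad\sum_xJ(x)(W_\delta(x)-1)=\eta.
\]
The weight $W_\delta$ is bounded, satisfies $W_\delta(x+y)\leq W_\delta(x)W_\delta(y)$, and tends to $1$ pointwise as $\delta\to0$. Let $X_\delta:=\|W_\delta G\|<\infty$. On the one hand,
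\[
\liminf_{\delta\to0}X_\delta=\chi+\liminf_{\delta\to0}\sum_xG(x)(W_\delta(x)-1)\geq\chi+A\eta.
\]
On the other hand, \eqref{eq:upper} gives
\[
X_\delta\leq\|W_\delta g_R\|\,\big(1+\kappa(\|J_{>R}\|+\eta)X_\delta\big).
\]
By \eqref{eq:gR}, $\|W_\delta g_R\|\to\|g_R\|$ as $\delta\to0$, and $\|g_R\|\to\chi$ as $R\to\infty$. Taking the limits in this order, we get $\limsup_{\delta\to0}X_\delta\leq\chi/(1-\kappa\chi\eta)$. Comparing the two bounds gives $A\leq\kappa\chi^2/(1-\kappa\chi\eta)$, and we let $\eta\to0$.
\end{proof}

\subsection{Necessity}

To use \eqref{eq:lower2}, we have to compare $M$ with $J$, although (ii) is assumed at a single value of $\beta$. The exact value of the constant in (ii) makes this possible.

\begin{lemma}\label{lem:dom}
If \textup{(ii)} holds, then $\bar J*\bar J\leq C\bar J$, and $M\leq C\bar J$ for $\theta$ small enough.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:trivial}. Take $t=0$ and $\psi=\bar J$. Then \ref{W1} holds by the first claim, and \ref{W2} holds by Lemma~\ref{lem:limsup}. Let us prove \ref{W3}.

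Fix an integer $m\geq1$. Choose $r$ such that $p:=b_r*b_r/\chi^2$ satisfies $\|p\|^m\geq1/2$, and set
\[
Q:=\frac1m\sum_{j=0}^{m-1}p^{*j}.
\]
This function is symmetric and supported in $\Lambda_{2rm}$, and $\|Q\|\geq1/2$. With $c_1:=c_0/(\kappa\chi^2)$, (ii) and \eqref{eq:lower1} give
\[
c_1\,J_{>r}*J_{>r}\leq J-p*J+o_x(1)\bar J.
\]
We convolve this inequality with $Q$. The main term telescopes, so that $Q*(J-p*J)\leq J/m$. The error term remains $o_x(1)\bar J$, because $Q$ has finite support and $\bar J(x-y)\leq C\bar J(x)/\bar J(y)$. Hence there is a finite set outside which, for all $R\geq r$,
\[
Q*J_{>R}*J_{>R}\leq\frac{2}{c_1m}\bar J.
\]
The left-hand side tends to $0$ pointwise as $R\to\infty$, so this bound holds everywhere when $R$ is large. For such $R$ and all $k\geq1$, \ref{W1} gives
\[
Q^{*2k}(0)\,N\big((J_{>R})^{*4k}\big)\leq N\big((Q*J_{>R}*J_{>R})^{*2k}\big)\leq(C/m)^{2k},
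\]
where $C$ does not depend on $m$. By symmetry and the Cauchy--Schwarz inequality,
\[
Q^{*2k}(0)=\sum_yQ^{*k}(y)^2\geq4^{-k}/|\Lambda_{2rmk}|.
\]
Therefore $N((J_{>R})^{*4k})\leq|\Lambda_{2rmk}|(2C/m)^{2k}$. The volume factor is polynomial in $k$, the other convolution powers are controlled by \ref{W1}, and $m$ is arbitrary. This proves \ref{W3}.

Conditions \ref{W1}--\ref{W3} do not involve $\beta$. We can thus apply Lemma~\ref{lem:apriori} at some $\beta'\in(\beta,\beta_c)$, which gives $G_{\beta'}\leq C\bar J$. Lemma~\ref{lem:sprinkle} concludes the proof.
\end{proof}

\begin{proof}[Proof of \textup{(ii)$\Rightarrow$(i)}]
Fix $\theta$ as in Lemma~\ref{lem:dom}. Combining \eqref{eq:upper}, \eqref{eq:lower2} and \eqref{eq:gR}, we obtain
\[
\big|G-\kappa\,\gamma_R*G*J_{>R}\big|\leq g_R+C\eps_R\,(M*J*G+M*M)\leq g_R+C\eps_R\bar J.
\]
For fixed $R$, we have $g_R=o_x(1)\bar J$ by \eqref{eq:gR}. By (ii), the hypotheses of Lemma~\ref{lem:rigid} are therefore satisfied with
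\[
P=G*G/\chi^2,\qquad P_R=\gamma_R*G/\chi^2,\qquad\xi_R\leq C\eps_R.
\]
Hence $J$ is long-tailed. We now divide \eqref{eq:lower1} by $J(x)$ and use (ii) once more:
\[
c_0\limsup_x\frac{J_{>r}*J_{>r}(x)}{J(x)}\leq\kappa\big(\chi^2-\|b_r\|^2\big).
\]
The right-hand side tends to $0$ as $r\to\infty$, so $J$ is subexponential by Remark~\ref{rem:middle}. The proof of Theorem~\ref{thm:main} is complete.
\end{proof}

\section{Proof of Theorem \ref{thm:sat}}

The key point is that a pointwise exponential bound becomes a summable one as soon as $\beta$ is decreased. This only requires \eqref{eq:standing}.

\begin{lemma}\label{lem:laplace}
Let $0<\beta<\beta'<\beta_c$ and $t\in\R^d$. If $G_{\beta'}(x)\leq e^{-t\cdot x}$ for all $x$, then $\sum_xe^{t\cdot x}G_\beta(x)<\infty$.
\end{lemma}

\begin{proof}
Let $\theta$ be given by Lemma~\ref{lem:sprinkle}. Fix $r$, and set
\[
F:=\{y\in\Lambda_r:t\cdot y>0\},\qquad\Sigma:=\sum_{y\in F}e^{t\cdot y}G_\beta(y).
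\]
Consider the sequences $0=x_0,x_1,\dots,x_k$ with increments in $F$. Along such a sequence $t\cdot x_i$ is strictly increasing, so the sequence is determined by the $k$-element set $\{x_1,\dots,x_k\}$. The number of these sequences contained in $\cC$ is thus at most $\binom{|\cC|}{k}\leq\theta^{-k}e^{\theta|\cC|}$. Therefore
\begin{align*}
\Sigma^k&\leq\sum_{(x_1,\dots,x_k)}e^{t\cdot x_k}\,\mu_\beta(x_1,\dots,x_k\in\cC)\\
&\leq\theta^{-k}\sum_{x\in\Lambda_{kr}}e^{t\cdot x}\,\mu_\beta\big[e^{\theta|\cC|}\one_{0\lr x}\big]\\
&\leq C\theta^{-k}|\Lambda_{kr}|.
\end{align*}
The first line is the FKG inequality, and the last one follows from Lemma~\ref{lem:sprinkle} and the hypothesis. Letting $k\to\infty$ gives $\Sigma\leq1/\theta$. Since $r$ is arbitrary, $\sum_xe^{t\cdot x}G_\beta(x)\leq\chi(\beta)+1/\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sat}]
Suppose that $\sum_xe^{t\cdot x}G_\beta(x)<\infty$ for some $t$ dual to $s$. Then $\nu_\beta(s)\geq t\cdot s=\rho(s)$. By symmetry, $\chi(\beta)<\infty$ as well, so $\beta\leq\beta_c$. Monotonicity in $\beta$ now gives $\hat\beta_{\rm sat}(s)\leq\beta_{\rm sat}(s)$.

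Conversely, let $0<\beta<\beta'<\beta''<\beta_{\rm sat}(s)$, and let $t$ be given by \eqref{eq:support} at $\beta''$. Since $\nu_{\beta''}\leq\rho$ with equality at $s$, the vector $t$ is dual to $s$. Lemma~\ref{lem:laplace}, applied to $\beta'$ and $\beta''$, gives $\sum_xe^{t\cdot x}G_{\beta'}(x)<\infty$. Hence $\hat\beta_{\rm sat}(s)\geq\beta'$, which proves the first assertion.

Assume now that $\psi$ is admissible. By Lemma~\ref{lem:sprinkle}, we have $\|\tilde M\|<\infty$ at $\beta$ for $\theta$ small. Let $\sigma(x):=\rho(x)-t\cdot x\geq0$. Then $\tilde J=\psi e^{-\sigma}$ outside the origin, so $\tilde J\leq\psi$. The function $\sigma$ is Lipschitz and vanishes at $ns$, so $\sigma(x_n-y)$ is bounded in $n$ for each $y$. Every subsequence thus has a further subsequence along which $a(y):=\lim e^{-\sigma(x_n-y)}>0$ exists for all $y$. Along it, Proposition~\ref{prop:asymp} gives
\[
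\frac{G(x_n)}{J(x_n)}=e^{\sigma(x_n)}\frac{\tilde G(x_n)}{\psi(x_n)}\longrightarrow\frac{\kappa}{a(0)}\sum_y(\tilde G*\tilde G)(y)\,a(y).
\]
On the other hand,
\[
e^{\rho(x_n)-\rho(x_n-y)}=e^{t\cdot y}e^{\sigma(x_n)-\sigma(x_n-y)}\leq Ce^{t\cdot y}.
\]
So the main term of \eqref{eq:satasymp} is bounded, and by dominated convergence it has the same limit along this subsequence. This proves \eqref{eq:satasymp}. Finally, if $\rho$ is differentiable at $s$, then $t$ is its gradient there and $\sigma(x_n-y)\to0$ for every $y$. Hence $a\equiv1$, and the limit is $\kappa\|\tilde G\|^2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Aoun} Y. Aoun. Sharp asymptotics of correlation functions in the subcritical long-range random-cluster and Potts models. \emph{Electron. Commun. Probab.}, 26, paper no.~22, 2021.
\bibitem{AIOV} Y. Aoun, D. Ioffe, S. Ott, and Y. Velenik. Non-analyticity of the correlation length in systems with exponentially decaying interactions. \emph{Comm. Math. Phys.}, 386:433--467, 2021.
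\bibitem{AOV} Y. Aoun, S. Ott, and Y. Velenik. On the two-point function of the Potts model in the saturation regime. \emph{Comm. Math. Phys.}, 399:1103--1138, 2023. Numbering as in arXiv:2207.02193.
\bibitem{AFK} S. Asmussen, S. Foss, and D. Korshunov. Asymptotics for sums of random variables with local subexponential behaviour. \emph{J. Theoret. Probab.}, 16:489--518, 2003.
\bibitem{BCS} G. A. Braga, L. M. Cioletti, and R. Sanchis. Decay properties of the connectivity for mixed long range percolation models on $\Z^d$. \emph{J. Stat. Phys.}, 129:587--591, 2007.
\bibitem{CD} G. Choquet and J. Deny. Sur l'\'equation de convolution $\mu=\mu*\sigma$. \emph{C. R. Acad. Sci. Paris}, 250:799--801, 1960.
\bibitem{CNW} J. Chover, P. Ney, and S. Wainger. Functions of probability measures. \emph{J. Anal. Math.}, 26:255--302, 1973.
\bibitem{DRT} H. Duminil-Copin, A. Raoufi, and V. Tassion. Sharp phase transition for the random-cluster and Potts models via decision trees. \emph{Ann. of Math.}, 189:75--99, 2019.
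\bibitem{FK} C. M. Fortuin and P. W. Kasteleyn. On the random-cluster model. I. Introduction and relation to other models. \emph{Physica}, 57:536--564, 1972.
\bibitem{FoK} S. Foss and D. Korshunov. Lower limits and equivalences for convolution tails. \emph{Ann. Probab.}, 35:366--383, 2007.
\bibitem{Gri} G. Grimmett. \emph{The random-cluster model}. Springer, 2006.
\bibitem{Hut} T. Hutchcroft. New critical exponent inequalities for percolation and the random cluster model. \emph{Probab. Math. Phys.}, 1:147--165, 2020. Numbering as in arXiv:1901.10363.
\bibitem{Lieb} E. Lieb. A refinement of Simon's correlation inequality. \emph{Comm. Math. Phys.}, 77:127--135, 1980.
\bibitem{NS} C. Newman and H. Spohn. The Shiba relation for the spin-boson model and asymptotic decay in ferromagnetic Ising models. Unpublished, 1998.
\bibitem{PS} R. Panis and B. Schapira. On reversing the Simon--Lieb inequality in high-dimensional percolation. arXiv:2605.30299, 2026.
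\bibitem{Pit} E. J. G. Pitman. Subexponential distribution functions. \emph{J. Austral. Math. Soc. Ser. A}, 29:337--347, 1980.
\bibitem{Rud} W. Rudin. Limits of ratios of tails of measures. \emph{Ann. Probab.}, 1:982--994, 1973.
\bibitem{Sim} B. Simon. Correlation inequalities and the decay of correlations in ferromagnets. \emph{Comm. Math. Phys.}, 77:111--126, 1980.
\bibitem{SZ} H. Spohn and W. Zwerger. Decay of the two-point function in one-dimensional $O(N)$ spin models with long-range interactions. \emph{J. Stat. Phys.}, 94:1037--1043, 1999.
\end{thebibliography}
\end{document}
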